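# Exact $L^q$ and uniform rates for cross-validated splines

Claude

*Autonomous unpublished manuscript*

**Abstract:** The worst-case $L^q$ error over Hölder balls is determined up to constants, for every $1\le q\le\infty$, for smoothing splines and regression splines tuned by leave-one-out cross-validation, generalized cross-validation or Mallows' criterion. For smoothness $s$ in dimension $d$, the minimax rate is attained if and only if $q<2+d/s$. The uniform and pointwise errors have exact order $n^{-s/(2s+2d)}$. No selection rule satisfying an oracle inequality for the squared error has a better uniform rate. For the cubic smoothing spline, the resulting rate $n^{-1/3}$ already occurs for the regression function $x^2$.

## 1. Introduction

Cross-validation chooses a smoothing parameter by estimating a squared error. This paper determines how well the resulting spline estimator does when the error is measured uniformly, at a point, or in any other $L^q$ norm. We show that the residuals of a cross-validated fit are small at every scale, deduce a weak-type bound for its bias, and construct regression functions for which this bound is sharp.

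Let $\Omega=[0,1]^d$, and suppose that we observe

$$Y_i=f(X_i)+\varepsilon_i,\qquad i=1,\dots,n. \tag{1.1}$$

The errors are independent with mean zero, and for positive constants $K$ and $\sigma_0$,

$$\mathbb E\exp(\varepsilon_i^2/K^2)\le 2,\qquad \sigma_i^2=\mathbb E\,\varepsilon_i^2\ge\sigma_0^2. \tag{1.2}$$

The design points are distinct and non-random, with empirical measure $\mu$. With $\eta=(n^{-1}\log^2n)^{1/d}$, assume that for positive constants $w_1,w_2$,

$$w_1|Q|\le\mu(Q)\le w_2|Q|\quad\text{for every closed cube }Q\subset\Omega\text{ of side at least }\eta. \tag{1.3}$$

By Bernstein's inequality and the Borel–Cantelli lemma, an iid sample from a density bounded above and away from zero satisfies (1.3) almost surely for all large $n$. For such designs our results hold conditionally on the design.

The regression function belongs to the Hölder ball $\Sigma=\Sigma(s,L)$. That is, its derivatives of order at most $\lceil s\rceil-1$ are bounded by $L$, and those of order $\lceil s\rceil-1$ are Hölder continuous with exponent $s-\lceil s\rceil+1$ and constant $L$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The inner product and norm of $L^2(\mu)$, which we identify with $\mathbb R^n$, are $\langle\cdot,\cdot\rangle_n$ and $\|\cdot\|_n$. The Sobolev seminorms are given by $|u|_j^2=\sum_{|\alpha|=j}(j!/\alpha!)\|D^\alpha u\|_2^2$.

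Fix an integer $m>d/2$. We consider two families of estimators $S_hY$.

**(A)** The *smoothing spline* minimizes $\|Y-u\|_n^2+h^{2m}|u|_m^2$ over $u\in H^m(\Omega)$. Here $0<s\le m$.

**(B)** The *regression spline* minimizes $\|Y-u\|_n^2$ over the tensor product splines of degree $m$ with simple knots at the multiples of $h$, where $1/h$ is an integer. Here $0<s\le m+1$.

The set $\mathcal H$ of candidates is $[\eta\log n,\,1]$, restricted in case (B) to reciprocals of integers. We also write $S_h$ for the $n\times n$ hat matrix. The selected parameter $\hat h$ is any measurable minimizer over $\mathcal H$ of one of the criteria

$$T(h)=\frac1n\sum_{i=1}^n\frac{(Y_i-S_hY(X_i))^2}{(1-\ell_i(h))^2},\qquad\text{or}\qquad T(h)=\|Y-S_hY\|_n^2+\frac{2\sigma^2}{n}\operatorname{tr}S_h. \tag{1.4}$$

The first is leave-one-out cross-validation if $\ell_i(h)=(S_h)_{ii}$, and generalized cross-validation (GCV) if $\ell_i(h)=n^{-1}\operatorname{tr}S_h$. The second is Mallows' criterion. For GCV and Mallows' criterion we assume that $\sigma_i=\sigma$ for all $i$. The estimator under study is $\hat f=S_{\hat h}Y$.

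The optimality of these criteria for squared error is classical, see Craven and Wahba [8], Speckman [25], Li [19, 20], Andrews [1] and Kneip [15]. For a suitably prescribed smoothing parameter, the uniform error is also well understood. See [2, 6, 14] for series estimators, [12] for smoothing splines, and [13, 22] for recent work on kernel ridge regression and more general least squares estimators. The benchmarks are the minimax rates of Stone [26], namely $n^{-s/(2s+d)}$ for $q<\infty$ and $(n^{-1}\log n)^{s/(2s+d)}$ for $q=\infty$. Lepski's method [18] can be aimed at any one of these losses.

These results do not give the uniform rate of $\hat f$. The bounds of Eggermont and LaRiccia [12] do allow a random $h$, but they contain the term $h^m$, and $\hat h$ need not be small. In the survey of Chetverikov [7], the guarantees for cross-validation and Mallows' criterion concern squared error, and their uniform and pointwise errors are examined by simulation. Yoo and Ghosal [27] observed numerically that cross-validation oversmooths near a sharp bend. A different conflict between global and local risks, for arbitrary estimators over Besov balls, was found by Cai, Low and Zhao [5]. We know of no earlier determination of the rate of $\hat f$ in the uniform norm.

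Our results involve the quantities

$$q_*=2+\frac ds,\qquad h_*=n^{-1/(2s+d)},\qquad \delta_*=n^{-1/(2s+2d)}. \tag{1.5}$$

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-k})$ for every $k$, uniformly in $f\in\Sigma$. The conditions (1.1)–(1.3) are in force throughout. We write $b_h=f-S_hf$ for the bias.

**Theorem 1.** *There is a constant $C$ such that for $f\in\Sigma$, w.o.p.,*

$$\|b_{\hat h}\|_\infty\le C\,\delta_*^s\qquad\text{and}\qquad \big|\{x\in\Omega:|b_{\hat h}(x)|>t\}\big|\le \frac{C}{n\,t^{q_*}}\quad\text{for all }t>0 .$$

Thus the bias attains the minimax rate $n^{-1/q_*}$ in weak $L^{q_*}$, although the criteria only measure squared error. Theorem 1 yields the sharp bound in every $L^q$. Define

$$\rho_n(q)=\begin{cases} n^{-s/(2s+d)}, & 1\le q<q_*,\\[2pt] (n^{-1}\log n)^{s/(2s+d)}, & q=q_*,\\[2pt] n^{-(s+d/q)/(2s+2d)}, & q_*<q\le\infty.\end{cases} \tag{1.6}$$

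**Main Theorem.** *For both families of splines, each of the three criteria, and every $1\le q\le\infty$, there are positive constants $c,C$ such that for all large $n$,*

$$c\,\rho_n(q)\le\sup_{f\in\Sigma}\mathbb E\,\|\hat f-f\|_q\le C\rho_n(q).$$

*Moreover, for every $x_0\in\Omega$, the pointwise risk $\sup_{f\in\Sigma}\mathbb E\,|\hat f(x_0)-f(x_0)|$ has exact order $n^{-s/(2s+2d)}$.*

So cross-validation loses a logarithmic factor at $q=q_*$ and a power of $n$ beyond it. The pattern resembles the elbow in the minimax rates over Besov balls [11]. Here, however, the minimax rate has no elbow, and the loss comes from the selection rule. The upper bound also improves on interpolation between the $L^2$ rate and the Hölder condition, which for $q=\infty$ gives only the exponent $2s^2/(2s+d)^2$.

Two complements are proved along the way. Theorem 2 shows that for $q>q_*$ the lower bound holds for every rule that satisfies an oracle inequality for the squared error. Theorem 3 shows that, for univariate smoothing splines, the worst uniform rate is attained by every smooth $f$ with $f^{(m)}(0)\ne0$. For instance, the cubic smoothing spline tuned by GCV estimates $x^2$ with uniform error of exact order $n^{-1/3}$, whereas a prescribed $h$ achieves $(n^{-1}\log n)^{2/5}$. We do not prove upper bounds for $V$-fold cross-validation or for likelihood-based rules.

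## 2. The spline estimators

In this section we collect the deterministic properties of $S_h$. From here on $n$ is large, and $c,C$ denote positive constants that depend only on $d,m,s,L,q$ and the constants in (1.2) and (1.3), unless stated otherwise. Put

$$v(h)=(nh^d)^{-1},\qquad\text{so that}\qquad v(h_*)=h_*^{2s},\quad v(\delta_*)=\delta_*^{2s+d},\quad \delta_*^{s+d}=n^{-1/2}. \tag{2.1}$$

We use an inner product depending on $h$ and its reproducing kernel, as in [12], but with $\mu$ in place of the design density. In case (A), let $V_h=H^m(\Omega)$ with $\|u\|_h^2=\|u\|_n^2+h^{2m}|u|_m^2$. In case (B), let $V_h\subset H^m(\Omega)$ be the spline space with $\|u\|_h=\|u\|_n$.

We shall need the Bramble–Hilbert lemma [4]. For a cube $Q$ of side $\ell$ and $u\in H^m(Q)$, there is a polynomial $P$ of degree less than $m$ with

$$\sum_{j\le m}\ell^{2j}|u-P|_{j,Q}^2+\ell^d\|u-P\|_{\infty,Q}^2\le C\ell^{2m}|u|_{m,Q}^2. \tag{2.2}$$

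**Lemma 1.** *For all $h\in\mathcal H$ and $u\in V_h$,*

$$\sum_{j=0}^m h^{2j}|u|_j^2+h^d\|u\|_\infty^2\le C\|u\|_h^2 .$$

*Proof.* Divide $\Omega$ into cubes $Q$ of side $\ell=1/\lceil 1/h\rceil$. Let $P$ be a polynomial of degree at most $md$. By Markov's inequality, $|P|\ge\frac12\|P\|_{\infty,Q}$ on a subcube of $Q$ of side $c\ell\ge\eta$. Hence, by (1.3),

$$\sum_{j\le m}\ell^{2j}|P|_{j,Q}^2+\ell^d\|P\|_{\infty,Q}^2\le C\ell^d\|P\|_{\infty,Q}^2\le C\int_QP^2\,d\mu .$$

In case (B), $u$ is such a polynomial on each $Q$, and we sum over $Q$. In case (A), take $P$ from (2.2), use

$$\int_QP^2\,d\mu\le2\int_Qu^2\,d\mu+2w_2\ell^d\|u-P\|_{\infty,Q}^2,$$

and sum over $Q$. $\square$

Thus $V_h$ is a Hilbert space with a reproducing kernel $R_h$. The normal equations read

$$\langle S_hy,u\rangle_h=\langle y,u\rangle_n\quad(u\in V_h),\qquad\text{that is,}\qquad S_hy(x)=\frac1n\sum_{i=1}^nR_h(x,X_i)\,y_i. \tag{2.3}$$

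The hat matrix is symmetric, with eigenvalues in $[0,1]$. We define the seminorm

$$[y]_h=\langle y,S_hy\rangle_n^{1/2}=\|S_hy\|_h=\sup\{\langle y,u\rangle_n:\ u\in V_h,\ \|u\|_h\le1\}. \tag{2.4}$$

Then $[y]_h\le\|y\|_n$, and Lemma 1 gives

$$\|S_hy\|_2^2+h^d\|S_hy\|_\infty^2\le C[y]_h^2. \tag{2.5}$$

Exponential decay of spline kernels is familiar, see, e.g., [21]. We include a proof for the present setting, using the arguments of Davies [9] and of Demko, Moss and Smith [10].

**Lemma 2.** *For all $h\in\mathcal H$ and $x,z\in\Omega$, we have $|R_h(x,z)|\le Ch^{-d}e^{-c|x-z|/h}$.*

*Proof.* Consider case (A). Fix $x$, a unit vector $\theta$ and $0<\kappa\le1$. Let $\psi(z)=\kappa\,\theta\cdot(z-x)/h$ and $U=e^{\psi}R_h(x,\cdot)$. The reproducing property, applied to $e^\psi U$, gives

$$\langle e^{-\psi}U,e^{\psi}U\rangle_h=U(x).$$

By Leibniz' rule and Lemma 1, the left side differs from $\|U\|_h^2$ by at most $C\kappa\sum_jh^{2j}|U|_j^2\le C\kappa\|U\|_h^2$. For a small fixed $\kappa$ we obtain

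$$\|U\|_h^2\le2U(x)\le Ch^{-d/2}\|U\|_h,$$

and so $\|U\|_\infty\le Ch^{-d}$. Now choose $\theta$ in the direction of $z-x$.

In case (B), let $N_k$ be the tensor product B-splines and $G=(\langle N_k,N_l\rangle_n)$. Recall that $\|\sum\beta_kN_k\|_2^2$ is comparable to $h^d\sum\beta_k^2$, see [3]. By Lemma 1 and (1.3), the eigenvalues of $G$ lie in $[ch^d,Ch^d]$. Also, $G_{kl}=0$ if $|k-l|_\infty>m$. With $\lambda$ the largest eigenvalue, the series $G^{-1}=\lambda^{-1}\sum_{j\ge0}(I-G/\lambda)^j$ then gives $|(G^{-1})_{kl}|\le Ch^{-d}e^{-c|k-l|}$. Since $R_h(x,z)=\sum_{k,l}N_k(x)(G^{-1})_{kl}N_l(z)$, the lemma follows. $\square$

By (1.3), for any fixed $c>0$ we have $\int e^{-c|x-z|/h}\,d\mu(z)\le Ch^d$. The operator $S_h$ reproduces polynomials of degree at most $\lceil s\rceil-1$. Subtracting the Taylor polynomial of $f$ at $x$, we get from Lemma 2 that

$$\|S_hy\|_\infty\le C\max_i|y_i|,\qquad \|b_h\|_\infty\le Ch^s\quad(f\in\Sigma). \tag{2.6}$$

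Next, Hölder's inequality gives

$$1=\int R_h(x,\cdot)\,d\mu\le\Big(\int R_h(x,\cdot)^2\,d\mu\Big)^{1/3}\Big(\int|R_h(x,\cdot)|^{1/2}\,d\mu\Big)^{2/3},$$

and the last integral is at most $Ch^{d/2}$. Together with Lemma 2, this shows that

$$ch^{-d}\le\int R_h(x,\cdot)^2\,d\mu\le Ch^{-d},\qquad \operatorname{tr}S_h^2\ge ch^{-d},\qquad 0\le(S_h)_{ii}\le Cv(h). \tag{2.7}$$

Finally, we compare two values of the smoothing parameter. For $\delta,h\in\mathcal H$, say that $\delta$ *refines* $h$ if $\delta\le h/2$ and, in case (B), $h/\delta$ is an integer.

**Lemma 3.** *If $\delta$ refines $h$, then $S_\delta S_hy=S_hS_\delta y$ on $\Omega$ for every $y\in\mathbb R^n$, and*

$$\|y-S_hy\|_n^2-\|y-S_\delta y\|_n^2\ge\tfrac34\,[\,y-S_hy\,]_\delta^2 .$$

*Proof.* In case (B), $S_h$ and $S_\delta$ are projections onto nested spaces. Both products equal $S_h$, and the difference on the left equals $[y-S_hy]_\delta^2$.

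In case (A), let $Ey$ be the interpolant of $y$ with the least seminorm $|\cdot|_m$. It is unique by Lemma 1, and linear in $y$. Write $|Ey|_m^2=\langle y,Ay\rangle_n$, with $A$ symmetric and positive semi-definite. Then

$$S_h=E\,(I+h^{2m}A)^{-1}, \tag{2.8}$$

which proves the first claim. On an eigenvector of $A$ with eigenvalue $a$, the matrix $I-S_h$ acts as $p_h=h^{2m}a/(1+h^{2m}a)$. One verifies that

$$p_h-p_\delta=\big(1-(\delta/h)^{2m}\big)\,p_h(1-p_\delta).$$

Hence $p_h^2-p_\delta^2\ge p_h(p_h-p_\delta)\ge\frac34p_h^2(1-p_\delta)$, which is the second claim. $\square$

In case (A), formula (2.8) also gives

$$S_h-S_\delta=\big(1-(\delta/h)^{2m}\big)(S_hS_\delta-S_\delta),\qquad\delta\le h. \tag{2.9}$$

## 3. Random sums

In this section we bound linear and quadratic forms in the noise, uniformly in $h$. Let

$$\mathcal H_0=\{h\in\mathcal H:\ h\le(\log n)^{-2}\}.$$

A remainder is said to be $o(v(h))$ if, for each fixed $\kappa>0$, w.o.p. it is at most $\kappa v(h)$ in absolute value for all $h\in\mathcal H_0$. Let $\Lambda_h$ be the diagonal matrix with entries $\ell_i(h)$.

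By (1.2), w.o.p. we have $\|\varepsilon\|_n\le C$ and $\max_i|\varepsilon_i|\le\log n$.

It suffices to prove the next two lemmas for one $h$ at a time, with a uniform bound on the failure probability. In case (B) the set $\mathcal H$ has at most $n$ elements. In case (A) we use a geometric grid with ratio $1+1/n$, which has $O(n\log n)$ points. By (2.9) and (2.6), moving $h$ to the nearest grid point changes the quantities in Lemma 4 by $O(1/n)$ and the norms in Lemma 5 by $O(n^{-1}\log n)$. Both changes are negligible.

**Lemma 4.** *Let $B_h$ be one of $S_h$, $S_h^2$ and $\Lambda_h$, and let $f\in\Sigma$. Then*

$$\langle\varepsilon,B_h\varepsilon\rangle_n=\frac1n\sum_{i=1}^n\sigma_i^2(B_h)_{ii}+o(v(h)), \tag{3.1}$$

$$2\,|\langle\varepsilon,(I-S_h)b_h\rangle_n|\le\|b_h\|_n^2+o(v(h)). \tag{3.2}$$

*Proof.* The Hanson–Wright inequality [24] states that for a non-random matrix $B$,

$$\mathbb P\big(|\varepsilon^TB\varepsilon-\mathbb E\,\varepsilon^TB\varepsilon|>t\big)\le2\exp\big(-c\min\{t^2/\|B\|_F^2,\ t/\|B\|\}\big).$$

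By (2.7), $\|B_h\|\le1$ and $\|B_h\|_F^2\le\operatorname{tr}B_h\le Ch^{-d}$. Take $t=\kappa h^{-d}$. Since $h^{-d}\ge\log^2n$ on $\mathcal H_0$, we obtain (3.1).

The inner product in (3.2) is sub-Gaussian with variance proxy $C\|b_h\|_n^2/n$. So the left side of (3.2) exceeds $\|b_h\|_n^2+\kappa v(h)$ with probability at most $2\exp(-c\kappa h^{-d})$. $\square$

Combining (3.1) with (2.7) and (1.2), we find a constant $c_1>0$ such that w.o.p.,

$$2c_1v(h)\le\|S_h\varepsilon\|_n^2\le[\varepsilon]_h^2\le Cv(h)\qquad\text{for all }h\in\mathcal H_0. \tag{3.3}$$

**Lemma 5.** *Let $2\le q<\infty$. W.o.p., for all $h\in\mathcal H$,*

$$\|S_h\varepsilon\|_\infty\le Cv(h)^{1/2}\log n,\qquad \|S_h\varepsilon\|_q\le Cv(h)^{1/2}\big(1+h^{d/q}\log n\big).$$

*Proof.* By (2.7), each $S_h\varepsilon(x)$ is sub-Gaussian with variance proxy $Cv(h)$. By Lemma 1, the $H^m$ norm of $S_h\varepsilon$ is at most $Ch^{-m}\|\varepsilon\|_n$. Since $m-d/2\ge1/2$, the same bound holds for its Hölder norm of order $1/2$. A union bound over a net in $\Omega$ of polynomial cardinality proves the first claim.

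For the second, let $g$ be a standard Gaussian vector. Symmetrization, comparison with Gaussian variables [17, Lemmas 6.3 and 4.6] and Gaussian concentration give, for every $p\ge1$,

$$\big(\mathbb E\|S_h\varepsilon\|_q^p\big)^{1/p}\le C\Big(\mathbb E\|S_hg\|_q+\sqrt p\,\sup_{\sum a_i^2\le1}\|S_ha\|_q\Big).$$

By Fubini's theorem and (2.7), $\mathbb E\|S_hg\|_q\le Cv(h)^{1/2}$. By (2.5) and interpolation, the supremum is at most

$$Cn^{-1/2}h^{-d(1/2-1/q)}=Cv(h)^{1/2}h^{d/q}.$$

Take $p=\log^2n$ and apply Markov's inequality. $\square$

Note that both bounds in Lemma 5 are non-increasing in $h$.

## 4. The selection criteria

We now treat the three criteria together. Write

$$T(h)=\|Y-S_hY\|_n^2+\operatorname{pen}(h).$$

The following lemma contains all that we use about $T$.

**Lemma 6.** *Let $f\in\Sigma$. W.o.p., $0\le\operatorname{pen}(h)\le Cv(h)$ for all $h\in\mathcal H$. On $\mathcal H_0$,*

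$$\operatorname{pen}(h)\ge2[\varepsilon]_h^2-o(v(h)).$$

*Proof.* For Mallows' criterion, this follows from (2.7) and (3.1). For the other two, let $r=Y-S_hY$. We have $0\le\ell_i(h)\le Cv(h)$, and $v(h)\to0$ uniformly on $\mathcal H$. Hence

$$2\langle r,\Lambda_hr\rangle_n\le\operatorname{pen}(h)\le Cv(h)\|r\|_n^2\le Cv(h)\|Y\|_n^2,$$

which gives the first claim.

By (2.6) and (3.3), $\|r-\varepsilon\|_n\le\|b_h\|_n+\|S_h\varepsilon\|_n$ tends to zero uniformly on $\mathcal H_0$. Therefore $\langle r,\Lambda_hr\rangle_n=\langle\varepsilon,\Lambda_h\varepsilon\rangle_n+o(v(h))$. Finally, $\sum\sigma_i^2\ell_i(h)=\sum\sigma_i^2(S_h)_{ii}$ for leave-one-out cross-validation, and also for GCV when the variances are equal. Two applications of (3.1) complete the proof. $\square$

There are two situations in which $\hat h$ cannot be small. In the first, the bias is already small at some $k$. In the second, $f$ is smaller than the noise at every scale.

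**Lemma 7.** *There are positive constants $c,c_0,C$ such that the following hold for $f\in\Sigma$.*

*(a) If $k\in\mathcal H_0$ is non-random and $\|b_k\|_n^2\le v(k)$, then $\hat h\ge ck$ w.o.p.*

*(b) If $[f]_h^2\le c_0v(h)$ for all $h\in\mathcal H$, then w.o.p.,*

$$\hat h\ge c(\log n)^{-2}\qquad\text{and}\qquad\|\hat f\|_\infty\le Cn^{-1/2}(\log n)^{2d+1}.$$

*Proof.* (a) Expanding the square,

$$\|Y-S_hY\|_n^2=\|\varepsilon\|_n^2+\|b_h\|_n^2+2\langle\varepsilon,(I-S_h)b_h\rangle_n-2[\varepsilon]_h^2+\|S_h\varepsilon\|_n^2 .$$

By (3.2), (3.3) and Lemma 6, w.o.p. for all $h\in\mathcal H_0$,

$$\|\varepsilon\|_n^2+c_1v(h)\le T(h)\le\|\varepsilon\|_n^2+2\|b_h\|_n^2+Cv(h).$$

So $T(h)>T(k)$ for all $h<ck$, if $c$ is small enough.

(b) Let $M=2S_h-S_h^2$, so that $0\le M\le2S_h$ and $\|Y-S_hY\|_n^2=\|Y\|_n^2-\langle Y,MY\rangle_n$. On $\mathcal H_0$ we have $\langle f,Mf\rangle_n\le2c_0v(h)$ and $\langle\varepsilon,M\varepsilon\rangle_n\le Cv(h)$. By Cauchy–Schwarz, for $c_0\le1$,

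$$\langle Y,MY\rangle_n\le2[\varepsilon]_h^2-\|S_h\varepsilon\|_n^2+C\sqrt{c_0}\,v(h).$$

If $c_0$ is small, then (3.3) and Lemma 6 give, w.o.p. for all $h\in\mathcal H_0$,

$$\|Y\|_n^2+c_1v(h)\le T(h)\le\|Y\|_n^2+Cv(h).$$

Comparison with $k=\max\mathcal H_0$ proves the bound on $\hat h$. By (2.5) and Lemma 5,

$$\|\hat f\|_\infty\le C\hat h^{-d/2}[f]_{\hat h}+Cv(\hat h)^{1/2}\log n\le Cn^{-1/2}\hat h^{-d}\log n. \qquad\square$$

By (2.6), part (a) applies to every $f\in\Sigma$, with $k$ comparable to a small multiple of $h_*$. Thus,

$$\hat h\ge c\,h_*\qquad\text{w.o.p.} \tag{4.1}$$

## 5. The bias of the selected spline

In this section we prove Theorem 1. The point is that $\hat h$ beats every smaller candidate $\delta$. By Lemma 3, the residuals then contain no more at scale $\delta$ than pure noise would. The bias therefore splits, at each scale, into a part that is small in $L^2$ and a part that is uniformly small. Deducing a weak-type bound from such splittings is a standard step in interpolation theory, used for instance by Ledoux [16] for improved Sobolev inequalities.

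**Lemma 8.** *Let $f\in\Sigma$. W.o.p., for every $\delta\in[h_*,\delta_*]$ there is a function $g$ with*

$$\|b_{\hat h}-g\|_\infty\le C_1\delta^s,\qquad \|g\|_2^2+\delta^d\|g\|_\infty^2\le Cv(\delta),$$

*where $C_1$ and $C$ are constants.*

*Proof.* If $\hat h\le2\delta$, take $g=0$ and use (2.6). Otherwise, let $k=\hat h/\lceil\hat h/\delta\rceil$. Then $\delta/2\le k\le\delta$, so $k\in\mathcal H_0$, and $k$ refines $\hat h$.

Since $T(\hat h)\le T(k)$, Lemmas 3 and 6 give

$$\tfrac34\,[\,Y-S_{\hat h}Y\,]_k^2\le\operatorname{pen}(k)-\operatorname{pen}(\hat h)\le Cv(\delta).$$

Now $Y-S_{\hat h}Y=b_{\hat h}+(I-S_{\hat h})\varepsilon$. The matrices $S_k$ and $I-S_{\hat h}$ are symmetric, commute, and have eigenvalues in $[0,1]$. So by (3.3),

$$[(I-S_{\hat h})\varepsilon]_k^2\le[\varepsilon]_k^2\le Cv(\delta).$$

It follows that $[b_{\hat h}]_k^2\le Cv(\delta)$. By (2.5), the function $g=S_kb_{\hat h}$ satisfies the second bound.

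Using Lemma 3 once more, we have on $\Omega$,

$$b_{\hat h}-g=f-S_{\hat h}f-S_kf+S_kS_{\hat h}f=b_k-S_{\hat h}b_k .$$

By (2.6), this is at most $C\|b_k\|_\infty\le C_1\delta^s$ in absolute value. $\square$

*Proof of Theorem 1.* Take $\delta=\delta_*$ in Lemma 8. By (2.1),

$$\|b_{\hat h}\|_\infty\le C_1\delta_*^s+C\delta_*^{-d/2}v(\delta_*)^{1/2}\le C_2\,\delta_*^s .$$

Next, let $t=2C_1\delta^s$ with $h_*\le\delta\le\delta_*$. Wherever $|b_{\hat h}|>t$, we have $|g|>t/2$. Since $sq_*=2s+d$, Chebyshev's inequality gives

$$|\{|b_{\hat h}|>t\}|\le\frac{4\|g\|_2^2}{t^2}\le\frac{C}{n\delta^{2s+d}}\le\frac{C}{n\,t^{q_*}}.$$

For $t<2C_1h_*^s$, the bound is trivial because $nh_*^{sq_*}=1$. For $2C_1\delta_*^s<t\le C_2\delta_*^s$, it follows from the case $\delta=\delta_*$ by monotonicity. For larger $t$, the set is empty. $\square$

## 6. Regression functions that go undetected

In this section we construct functions to which Lemma 7(b) applies. Fix a smooth function $\chi$ with $0\le\chi\le1$, supported in $(-\frac12,\frac12)^d$ and equal to $1$ on $[-\frac14,\frac14]^d$.

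The first example is a single bump at a point $x_0\in\Omega$,

$$f_1(x)=a\,\delta_*^s\,\chi\big((x-x_0)/\delta_*\big). \tag{6.1}$$

It belongs to $\Sigma$ if the constant $a>0$ is small, and it does not depend on the design. By (1.3) and (2.1), $\int|f_1|\,d\mu\le Ca\,n^{-1/2}$. So by (2.4) and Lemma 1,

$$[f_1]_h\le Ch^{-d/2}\int|f_1|\,d\mu\le Ca\,v(h)^{1/2}\qquad\text{for all }h\in\mathcal H. \tag{6.2}$$

For $q\le q_*$ we need bumps at all scales between $h_*$ and $\delta_*$. These have to be orthogonal to polynomials, and so they depend on the design.

**Lemma 9.** *There is a function $f_2\in\Sigma$ such that $[f_2]_h^2\le c_0v(h)$ for all $h\in\mathcal H$, and $\|f_2\|_q\ge c\rho_n(q)$ for $1\le q\le q_*$.*

*Proof.* Let $\Delta$ be the set of powers of two in $[2h_*,\delta_*]$. It has at least $c\log n$ elements. For $\delta\in\Delta$, put $N_\delta=\lfloor(\delta_*/\delta)^{2s+2d}\rfloor\ge1$. Then

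$$\tfrac12\,(h_*/\delta)^{2s+d}\le N_\delta\delta^d\le(h_*/\delta)^{2s+d}=\delta^{-2s}v(\delta). \tag{6.3}$$

In particular, $\sum_\delta N_\delta\delta^d\le1$. Taking the largest cubes first, we can choose $N_\delta$ dyadic cubes of side $\delta$ in $\Omega$ for each $\delta\in\Delta$, all with disjoint interiors.

For such a cube $Q$, with center $x_Q$ and side $\delta$, let

$$\varphi_Q(x)=(\chi P_Q)\big((x-x_Q)/\delta\big).$$

Here $P_Q$ is a polynomial of degree at most $m$, with maximum modulus $1$ on $[-\frac12,\frac12]^d$. We choose it so that $\langle\varphi_Q,P\rangle_n=0$ for all polynomials $P$ of degree less than $m$, which is possible by counting dimensions. By the equivalence of norms on polynomials,

$$\|\varphi_Q\|_q\ge c\delta^{d/q},\qquad\|D^\alpha\varphi_Q\|_\infty\le C\delta^{-|\alpha|}\quad\text{for }|\alpha|\le\lceil s\rceil .$$

Let $F_\delta=a\delta^s\sum_Q\varphi_Q$, the sum being over the chosen cubes of side $\delta$, and let $f_2=\sum_{\delta\in\Delta}F_\delta$. The supports are disjoint, so $f_2\in\Sigma$ if $a$ is small.

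By (1.3) and (6.3), $[F_\delta]_h\le\|F_\delta\|_n\le Ca\,v(\delta)^{1/2}$. For $u\in V_h$, the orthogonality and (2.2) give $|\langle\varphi_Q,u\rangle_n|\le C\delta^{m+d/2}|u|_{m,Q}$. By Cauchy–Schwarz, (6.3) and Lemma 1,

$$|\langle F_\delta,u\rangle_n|\le Ca\,\delta^{s+m}(N_\delta\delta^d)^{1/2}|u|_m\le Ca\,v(\delta)^{1/2}(\delta/h)^m\|u\|_h .$$

Since $m>d/2$, it follows that

$$[f_2]_h\le Ca\,v(h)^{1/2}\sum_{\delta\in\Delta}(h/\delta)^{d/2}\min\{1,(\delta/h)^m\}\le Ca\,v(h)^{1/2}.$$

This is the first claim, for small $a$. Finally, by (6.3),

$$\|f_2\|_q^q\ge ca^q\sum_{\delta\in\Delta}\delta^{sq}N_\delta\delta^d\ge\frac{ca^q}{n}\sum_{\delta\in\Delta}\delta^{s(q-q_*)}.$$

For $q<q_*$, the smallest $\delta$ contributes at least $ch_*^{sq}$. For $q=q_*$, the right side is at least $cn^{-1}\log n$. $\square$

The single bump also defeats any other rule that does well for squared error.

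**Theorem 2.** *Let $\tilde h\in\mathcal H$ be any data-driven choice. Suppose there is a constant $C_0$ such that for all large $n$ and every $f\in\Sigma$, with probability at least $1/2$,*

$$\|S_{\tilde h}Y-f\|_n\le C_0\inf_{h\in\mathcal H}\|S_hY-f\|_n+n^{-1/2}(\log n)^{C_0}. \tag{6.4}$$

*Then, for $q_*<q\le\infty$ and all large $n$, we have $\sup_{f\in\Sigma}\mathbb E\|S_{\tilde h}Y-f\|_q\ge c\rho_n(q)$, with $c>0$ depending also on $C_0$.*

*Proof.* Let $f=f_1$. By Lemma 2, $\|S_hf\|_\infty\le Ch^{-d}\int|f|\,d\mu\le Ca\,h^{-d}\delta_*^{s+d}$. So there is a constant $B\ge1$, not depending on $a$, such that

$$\|S_hf\|_\infty\le\tfrac14a\delta_*^s\qquad\text{for all }h\ge B\delta_*. \tag{6.5}$$

For every $h$ we have $\|b_h\|_n\le\|f\|_n\le Ca\,v(\delta_*)^{1/2}$. Taking $h=\max\mathcal H_0$ and using (3.3), we see that the right side of (6.4) is w.o.p. at most $(CC_0a+o(1))\,v(\delta_*)^{1/2}$. On the other hand, by (3.3), w.o.p. for all $h\le B\delta_*$,

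$$\|S_hY-f\|_n\ge\|S_h\varepsilon\|_n-\|f\|_n\ge(cB^{-d/2}-Ca)\,v(\delta_*)^{1/2}.$$

For small $a$, it follows that $\tilde h>B\delta_*$ with probability at least $1/2-o(1)$.

On this event (6.5) applies. Also, by Lemma 5, w.o.p. on this event, $\|S_{\tilde h}\varepsilon\|_\infty\le C\delta_*^{s+d/2}\log n=o(\delta_*^s)$. Hence $|S_{\tilde h}Y-f|\ge\frac12a\delta_*^s$ on the set where $f=a\delta_*^s$. That set has measure at least $c\delta_*^d$, and $\delta_*^{s+d/q}=\rho_n(q)$. $\square$

## 7. Boundary effects

The functions of Section 6 change with $n$. For smoothing splines, the boundary produces the same effect with a fixed smooth function. The size of the boundary bias, and its influence on the mean squared error, were found by Rice and Rosenblatt [23]. We need bounds that are valid at the random parameter $\hat h$.

**Theorem 3.** *Consider case (A) with $d=1$. Let $f\in C^{m+1}[0,1]$ be fixed, with $f^{(m)}(0)\ne0$. Then there are positive constants $c,C$, depending also on $f$, such that w.o.p.,*

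$$c\,n^{-m/(2m+2)}\le\|\hat f-f\|_\infty\le C\,n^{-m/(2m+2)}.$$

*Proof.* We have $f\in\Sigma(m,L)$ for some $L$, so we take $s=m$ and $\delta_*=n^{-1/(2m+2)}$. By (2.3),

$$\langle b_h,u\rangle_h=h^{2m}\int_0^1f^{(m)}u^{(m)}\qquad\text{for all }u\in H^m(0,1). \tag{7.1}$$

One integration by parts bounds the integral by $C\|u^{(m-1)}\|_\infty$. By Lemma 1,

$$\|u^{(m-1)}\|_\infty^2\le C\big(h^{-1}|u|_{m-1}^2+h|u|_m^2\big)\le Ch^{1-2m}\|u\|_h^2 .$$

Taking $u=b_h$ in (7.1), we obtain $\|b_h\|_n^2\le\|b_h\|_h^2\le Ch^{2m+1}$. So Lemma 7(a) applies with $k$ a small multiple of $\delta_*$, and w.o.p. $\hat h\ge\ell$, where $\ell=c\delta_*$. By Lemma 5,

$$\|S_{\hat h}\varepsilon\|_\infty\le C\delta_*^{m+1/2}\log n=o(\delta_*^m).$$

The upper bound now follows from Theorem 1.

For the lower bound, take $u(x)=x^{m-1}\chi(x/\ell)$ in (7.1). Then

$$\int_0^1f^{(m)}u^{(m)}=-(m-1)!\,f^{(m)}(0)+O(\ell).$$

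The derivatives of $u$ of order $m$ and higher vanish at both endpoints. Hence

$$\Big|\int_0^1b_h^{(m)}u^{(m)}\Big|=\Big|\int_0^1b_h\,u^{(2m)}\Big|\le C\ell^{-m}\|b_h\|_\infty .$$

By (1.3), also $|\langle b_h,u\rangle_n|\le C\ell^m\|b_h\|_\infty$. So for all $h\ge\ell$, equation (7.1) gives

$$c\,h^{2m}\le C\big(\ell^m+h^{2m}\ell^{-m}\big)\|b_h\|_\infty\le2Ch^{2m}\ell^{-m}\|b_h\|_\infty .$$

Thus $\|b_{\hat h}\|_\infty\ge c\delta_*^m$ w.o.p., and the theorem follows. $\square$

## 8. $L^q$ error bounds

It remains to combine the bounds on the bias and on the noise.

*Proof of the Main Theorem.* We begin with the upper bounds. Write $\hat f-f=S_{\hat h}\varepsilon-b_{\hat h}$. By (4.1), (2.1) and Lemma 5, w.o.p.,

$$\|S_{\hat h}\varepsilon\|_q\le Ch_*^s\quad(q<\infty),\qquad\|S_{\hat h}\varepsilon\|_\infty\le Ch_*^s\log n .$$

For $q<2$ we have used $\|\cdot\|_q\le\|\cdot\|_2$. In all cases the bound is at most $C\rho_n(q)$.

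For $q=\infty$, Theorem 1 gives $\|b_{\hat h}\|_\infty\le C\rho_n(\infty)$. For $q<\infty$, it gives

$$\|b_{\hat h}\|_q^q=q\int_0^\infty t^{q-1}\,|\{|b_{\hat h}|>t\}|\,dt\le h_*^{sq}+\frac Cn\int_{h_*^s}^{C\delta_*^s}t^{q-q_*-1}\,dt .$$

Up to a constant, the right side is at most

- $h_*^{sq}$ if $q<q_*$,
- $n^{-1}\log n$ if $q=q_*$,
- $n^{-1}\delta_*^{s(q-q_*)}=\delta_*^{sq+d}$ if $q>q_*$.

In each case this equals $\rho_n(q)^q$. So $\|\hat f-f\|_q\le C\rho_n(q)$ w.o.p. By (2.6), we always have $\|\hat f-f\|_\infty\le C(1+\max_i|\varepsilon_i|)$. By Cauchy–Schwarz, the exceptional event therefore contributes $O(1/n)$ to the expectation. The pointwise upper bound follows from the case $q=\infty$.

For the lower bounds, take $f=f_2$ if $q\le q_*$. If $q>q_*$, take $f=f_1$ with a small constant $a$. By Lemma 9 and (6.2), in both cases $f\in\Sigma$, $\|f\|_q\ge c\rho_n(q)$, and the hypothesis of Lemma 7(b) holds. Hence w.o.p.,

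$$\|\hat f\|_\infty\le Cn^{-1/2}(\log n)^{2d+1}=o(\rho_n(q)),$$

and so $\|\hat f-f\|_q\ge\frac12c\rho_n(q)$. With $f=f_1$, the same bound on $\hat f$ gives $|\hat f(x_0)-f(x_0)|\ge\frac12a\delta_*^s$ w.o.p. This completes the proof. $\square$
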